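# So's conjecture on integral circulant graphs is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** So conjectured in 2006 that an integral circulant graph is determined by its spectrum among integral circulant graphs of the same order. We disprove this at the squarefree order $2\cdot3\cdot5\cdots83$. We also show that cospectral classes can have superpolynomial size, and that counterexamples exist with order coprime to any given integer.

## 1. Introduction

For a set $D$ of proper divisors of $n$, the graph $\mathrm{ICG}_n(D)$ has vertex set $\mathbb Z_n$, with $u\sim v$ when $\gcd(u-v,n)\in D$. So [11] showed that these are exactly the circulant graphs with integer eigenvalues, and made the following conjecture.

**So's conjecture.** If $\mathrm{ICG}_n(D)$ and $\mathrm{ICG}_n(D')$ are cospectral, then $D=D'$.

**Previous results.** For primes $p<q<r$, the conjecture is known for these orders:

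- $p^a$, $pq^a$, $p^2q$ and $pqr$ (see Mönius and So [5]);
- $p^3q$, $p^2q^2$ and certain orders with widely separated prime factors (Li and Liu [4]; see also Zhang [12]);
- $p^aq$ for every $a$ (Jiang and Yang [2], September 2026).

Schlage-Puchta [10] proved that the eigenvalues labelled by their frequencies determine $D$. Nguyen [6] proved an analogue of the conjecture for matrix rings in November 2026. Klin and Kovács [3, Corollaries 11.2–11.3] proved that distinct divisor sets give non-isomorphic graphs. All our non-isomorphism statements follow from their result.

**New results.** Let $n_0$ be the product of the primes up to $83$, and let $\tau$ be the divisor function.

**Theorem A.** For every multiple $n$ of $n_0$, there are two non-isomorphic cospectral integral circulant graphs of order $n$. They can be taken connected and bipartite.

**Theorem B.** Let $n$ be the product of the primes up to $x$. As $x\to\infty$, there are at least $2^{\tau(n)^{1/5-o(1)}}$ pairwise non-isomorphic connected integral circulant graphs of order $n$ with the same spectrum.

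This number exceeds every fixed power of $n$. The total number of integral circulant graphs of order $n$ is $2^{\tau(n)-1}$.

**Theorem C.** For every positive integer $Q$, So's conjecture fails for some $n$ coprime to $Q$. In particular, it fails for infinitely many odd $n$.

**Method.** Our first construction resembles a step in Jiang and Yang's work on maximum energy [1]. They treat a divisor set as a binary tensor, acted on by a Kronecker product of Ramanujan transforms weighted by multiplicity. They then centre it, writing it as a constant part plus a sign tensor. Their extremal problem singles out two opposite sign tensors, and the constant part distinguishes them.

We use a similar centring, though not their semidefinite inequality. We arrange that the spectrum cannot distinguish a sign tensor from its negative. This proves Theorems A and B in Sections 3 and 4. Theorem C needs a different construction, given in Sections 5–8.

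## 2. Notation

Call a function or subset of $\mathbb Z_n$ *invariant* if it is invariant under multiplication by units. An invariant function depends only on the order of its argument. The connection sets of integral circulant graphs are the invariant sets not containing $0$.

Put $\hat f(t)=\sum_x f(x)e^{2\pi i tx/n}$. The multiset of these values is the *spectrum* of $f$. For the indicator of a connection set, it is the spectrum of the graph. If $f$ is invariant, so is $\hat f$, and we write $\hat f_d$ for its value on the $\varphi(d)$ elements of order $d$.

Let $\delta$ be the indicator of $0$. For $d\mid n$, let $c_d$ be the Ramanujan sum, that is, the sum of the characters of order $d$. Then
$$nf=\sum_{d\mid n}\hat f_d\,c_d .$$
The transform of an integer-valued invariant function is integer-valued. For coprime $a,b$ we identify $\mathbb Z_{ab}$ with $\mathbb Z_a\times\mathbb Z_b$, and then $\widehat{f\otimes g}=\hat f\otimes\hat g$.

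Pulling a connection set back along $\mathbb Z_{kn}\to\mathbb Z_n$ multiplies the eigenvalues by $k$ and appends zeros. For $n>1$ it preserves connectedness and bipartiteness. Hence **cospectral families pass from $n$ to all its multiples**.

## 3. Proof of Theorem A

Let $M=11\cdot13\cdots83$, so that $n_0=2\cdot105\cdot M$. The partial products of $\prod_{p\ge11}(1-1/p)$ through $23,47,67,83$ are, to five decimals, $0.71570$, $0.60683$, $0.56710$, $0.53792$. Thus
$$\varphi(M)<0.538\,M.\tag{1}$$

**Lemma 1.** Every integer in $[38,\,M-\varphi(M)-38]$ is the size of an invariant subset of $\mathbb Z_M$ containing no generator.

*Proof.* We need subset sums of the weights $\varphi(d)$, where $d$ runs over the proper divisors of $M$. We use Richert's interval-extension argument [9].

Start with the divisors $1,11,13,17,19,23,29,31$, of total weight $137$. Their weights are $1$ and twice $5,6,8,9,11,14,15$. The integers $19,\dots,34$ are, in order,
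$$\begin{gathered}5{+}14,\ 5{+}15,\ 6{+}15,\ 8{+}14,\ 8{+}15,\ 9{+}15,\ 11{+}14,\ 11{+}15,\ 5{+}8{+}14,\ 5{+}8{+}15,\\ 14{+}15,\ 6{+}9{+}15,\ 5{+}11{+}15,\ 6{+}11{+}15,\ 8{+}11{+}14,\ 8{+}11{+}15.\end{gathered}$$
Complements give $34,\dots,49$. So the subset sums of the starting weights cover $[38,99]$.

Suppose weights of total $T$ cover $[38,T-38]$, and we add a weight $w\le T-75$. Then the new sums cover $[38,T+w-38]$. This lets us add $d=37$, of weight $36\le62$, and then the remaining primes, of weight at most $82\le98$.

Now add the composite proper divisors in increasing order of weight. For every divisor $d\notin\{1,11,M\}$ there is a divisor $d'\notin\{1,M\}$ with
$$\tfrac23\varphi(d)\le\varphi(d')<\varphi(d).$$
Indeed, if some prime factor $p>11$ of $d$ has its preceding prime absent from $d$, replace $p$ by that prime. Otherwise $11\cdot13\mid d$ and $83\nmid d$, and we replace $11\cdot13$ by $83$.

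A composite $d$ has $\varphi(d)\ge120$, so we can apply this twice. We obtain two earlier divisors outside the starting set, of total weight at least $(\frac23+\frac49)\varphi(d)$. Hence $T\ge137+\varphi(d)$, and $d$ can be added. The final total is $M-\varphi(M)$. ∎

**A balanced function on $\mathbb Z_{105}$.** The key identity is $\varphi(5)+\varphi(105)=52=104/2$. Put
$$k=c_5+c_{105}-c_3-c_7-c_{15}-c_{21}-c_{35}.$$
Then $\hat k(0)=0$, and $\hat k$ takes each of the values $105$ and $-105$ exactly $52$ times. Since $k=1+2c_5+2c_{105}-105\delta$, its values are as follows.

| order of $x$ | 1 | 3 | 5 | 7 | 15 | 21 | 35 | 105 |
|---|---|---|---|---|---|---|---|---|
| $k(x)$ | 0 | −39 | −25 | −7 | 11 | 17 | 3 | −3 |

**The graphs.** Let $e$ be the largest odd integer with $39e\le M-76$. Then $3e>M/13-12$. For $x\ne0$, (1) gives
$$38\le\frac{M-e|k(x)|}{2}<\frac{6M}{13}+6<M-\varphi(M)-38 .$$
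By Lemma 1, taking complements when $k(x)>0$, there are invariant sets $Y_x\subseteq\mathbb Z_M$ with
$$|Y_x|=\frac{M+ek(x)}2\qquad(x\neq0).$$
Choose $Y_x$ to depend only on the order of $x$. Define invariant subsets of $\mathbb Z_{105}\times\mathbb Z_M$ by
$$B^+=\{(x,z):x\ne0,\ z\in Y_x\},\qquad B^-=\{(x,z):x\ne0,\ z\notin Y_x\}.$$
Our connection sets are $S^\pm=\{1\}\times B^\pm\subseteq\mathbb Z_2\times\mathbb Z_{105M}$.

They are invariant and distinct, and they give bipartite graphs. The set $S^-$ contains elements of order $210M$, and $S^+$ contains elements of orders $42M$ and $70M$. So both graphs are connected.

**The spectra.** Centre the indicators by writing $1_{B^\pm}=(w\pm y)/2$, where
$$w=(1-\delta)\otimes1,\qquad y=1_{B^+}-1_{B^-}.$$
By construction, $\sum_z y(x,z)=ek(x)$ for every $x$. At a frequency $(s,t)\in\mathbb Z_{105}\times\mathbb Z_M$ we therefore have
$$(\hat w,\hat y)=\begin{cases}(0,\ \hat y(s,t)),&t\ne0,\\ (104M,\ 0),&s=t=0,\\ (-M,\ \pm105e),&t=0,\ s\ne0.\end{cases}$$
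In the last line each sign occurs $52$ times.

Let $\mathcal M$ be the multiset of all pairs $(\hat w,\hat y)$ together with their negatives. The three cases show that
$$\mathcal M\text{ is invariant under }(a,b)\mapsto(a,-b).\tag{2}$$
The spectrum of $S^\pm$ is $\{(a\pm b)/2:(a,b)\in\mathcal M\}$, so the two spectra agree. Passing to multiples of $n_0$ proves Theorem A. ∎

## 4. Proof of Theorem B

A *quadruple* consists of four distinct odd primes with $p_1+p_2=p_3+p_4$. Any set of at least $3\sqrt x$ odd primes up to $x$ contains a quadruple, because two of its pairs have the same sum.

The *function of the quadruple* is the function $h$ on $\mathbb Z_{p_1p_2p_3p_4}$ equal to $1$ on elements of order $p_1$ or $p_2$, to $-1$ on elements of order $p_3$ or $p_4$, and to $0$ elsewhere. It satisfies
$$h(0)=0,\qquad \hat h_1=0,\qquad(\hat h_{p_1},\hat h_{p_2},\hat h_{p_3},\hat h_{p_4})=(-p_1,-p_2,p_3,p_4).\tag{3}$$

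Let $\ell$ be coprime to $n_0$, and let $g:\mathbb Z_\ell\to\{0,\pm1\}$ be invariant. Put
$$S_g=\bigl(S^+\times g^{-1}(1)\bigr)\cup\bigl(S^-\times g^{-1}(-1)\bigr).$$
Its eigenvalues are $\frac12\bigl(a\,\widehat{|g|}(t)+b\,\hat g(t)\bigr)$ for $(a,b)\in\mathcal M$ and $t\in\mathbb Z_\ell$. By (2), its spectrum depends only on the functions $|g|$ and $|\hat g|$.

From the primes in $(83,x]$, greedily select $b=(1/5-o(1))\pi(x)$ disjoint blocks. Each block consists of a quadruple, with function $h$, and one more prime $r$. On $\mathbb Z_r\times\mathbb Z_{p_1p_2p_3p_4}$ consider
$$(1-\delta)\otimes1\qquad\text{and}\qquad\delta\otimes h .$$
These two functions have disjoint supports. By (3), so do their transforms.

Tensoring over the blocks gives $2^b$ functions $g_j$ with pairwise disjoint supports and pairwise disjoint Fourier supports. All $2^{2^b}$ functions $g=\sum_j\pm g_j$ therefore have the same $|g|$ and the same $|\hat g|$.

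The sets $S_g$ are thus distinct and cospectral. Each generates the group, since every prime factor of the squarefree group order divides the order of one of its elements. Pass to the multiple $n$ and use $\tau(n)=2^{\pi(x)}$. ∎

## 5. Odd order: reduction to weighted graphs

We use the following form of Vinogradov's theorem [7, Chapter 8]: for fixed $z$, every sufficiently large odd $t$ is a sum of three distinct primes exceeding $z$. Indeed, $t$ has $\gg t^2/\log^3t$ representations as a sum of three primes, and only $O_z(t)$ of them have a repeated or small prime.

**Lemma 2.** Let $N\ge3$ be odd and let $z\ge N$. There is a multiple $m$ of $N$, with all prime factors of $m/N$ exceeding $z$, such that $\mathbb Z_m$ splits into one invariant set of size $m/N$ and $r=(N-1)/2$ invariant sets of size $2m/N$.

*Proof.* Give each divisor $d$ the weight $\varphi(d)$. Say that a set of divisors *covers* an interval with even endpoints if its subset sums include every even integer in that interval.

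Fix a prime $q>z$. By Vinogradov's theorem, choose $rq$ pairs of triples of primes so that the two triples in each pair differ in weight by $2$. Take all these primes distinct and greater than $q$, and let $m$ be $N$ times their product.

Distribute the pairs equally among reserves $\mathcal R_1,\dots,\mathcal R_r$. Each $\mathcal R_j$ covers an interval $[C_j,C_j+H]$ with $H=2q$. The total reserved weight is less than $m/N$.

Let $p\nmid m$ be an odd prime with $p\le H/2$. Replace $m$ by $mp^k$ and $\mathcal R_j$ by $\{p^id:d\in\mathcal R_j,\ 0\le i\le k\}$. The new reserve covers $[p^kC_j,\,p^k(C_j+H)]$, by induction on $k$, because $2\varphi(p^i)\le p^{i-1}H$. So this operation multiplies $m$, $H$ and the reserved weight by the same factor.

Apply it first with $p=q$ and $k$ large. Then apply it, with $k=1$, to the successive primes beyond all those already used. Bertrand's postulate keeps the condition $p\le H/2$ valid. Since $\varphi(m)/m\to0$ while $H/m$ is fixed, we eventually have $\varphi(m)\le H$.

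The unreserved divisors $d>1$ now have even weights at most $H$, with total at least $r\cdot2m/N$. For each $j$ in turn, put unused ones into class $j$ until its shortfall from $2m/N$ lies in $[C_j,C_j+H]$. Complete the class from $\mathcal R_j$. All the remaining divisors together have weight $m/N$. ∎

**Lemma 3.** Let $N\ge3$ be coprime to $2m$, and let $mN$ be coprime to $Q$. Suppose that
$$f,f':\mathbb Z_m\to[0,1]\cap\tfrac1N\mathbb Z$$
are distinct invariant functions with the same spectrum, and that $f-f'$ is integer-valued. Then So's conjecture fails at an order coprime to $Q$.

*Proof.* By Lemma 2 there is an $M'$ coprime to $mQ$ such that, for each $a\in[0,1]\cap\frac1N\mathbb Z$, the group $\mathbb Z_{M'}$ has an invariant subset $T_a$ of size $aM'$. Put $S=\{(x,z):z\in T_{f(x)}\}$, and define $S'$ from $f'$ in the same way.

Wherever $f\ne f'$, their values are $0$ and $1$. Hence $1_S-1_{S'}=(f-f')\otimes1$. The two transforms therefore agree at frequencies with nonzero $\mathbb Z_{M'}$-coordinate. At the other frequencies they are $M'\hat f$ and $M'\hat f'$. So $S\ne S'$ have the same spectrum.

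Taking the mean of the spectrum shows that $0$ lies in both sets or in neither. If it lies in both, delete it. This shifts both spectra by $-1$. ∎

## 6. Cospectrality on average

Let $m_0$ be odd. Let $h:\mathbb Z_{m_0}\to\{0,\pm1\}$ be a nonzero invariant function with $h(0)=\hat h_1=0$, and let $h^-$ be the indicator of $\{h=-1\}$.

Let $\Lambda$ be the lattice of integer-valued invariant functions on $\mathbb Z_{m_0}$. Let $\Lambda'$ be the lattice of invariant functions with integer-valued transform. Then $m_0\Lambda'\subseteq\Lambda\subseteq\Lambda'$.

*Measures* are finitely supported and may be signed, and $[u]$ is the point mass at $u$. A measure $\rho$ on $\Lambda'$ has *mass* $\sum\rho(u)$ and *moment* $\sum\rho(u)u$. Put
$$\rho_d(X)=\sum_u\rho(u)X^{\hat u_d},\qquad \Delta\rho=\sum_{d\mid m_0}\varphi(d)\,(X^{\hat h_d}-1)\,\rho_d(X).$$
Thus $\Delta[u]=0$ says exactly that $u$ and $u+h$ have the same spectrum. The term $d=1$ always vanishes.

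Call $\rho$ *anchored* if $\sum_u\rho(u)(u-h^-)$ vanishes on $\operatorname{supp}h$. A *solution* is an anchored measure on $\Lambda$ with $\Delta\rho=0$.

We need two facts. The first is
$$\rho\text{ anchored}\ \Longrightarrow\ (X-1)^3\mid\Delta\rho.\tag{4}$$
To see this, apply $(X\frac{d}{dX})^j$ to $\Delta[u]$ at $X=1$. For $j=0$ we get $0$, and for $j=1$ we get $m_0h(0)=0$. For $j=2$, Parseval's identity gives
$$m_0\sum_x h(2u+h)=2m_0\sum_xh(u-h^-).$$
Here we used $2h^-+h=1$ on $\operatorname{supp}h$, and $\sum_x h=0$. Summing against $\rho$ proves (4).

For odd $k$, put $\eta_k=\frac1k\sum_{|r|<k/2}X^r$. The second fact is the following.

**Lemma 4.** Let $A\subseteq\mathbb R$ be a ring containing $1/m_0$. Let $P_d\in A[X^{\pm1}]$ satisfy $P_d(1)=1$ for each $d\mid m_0$. There is an $A$-valued measure $\rho$ on $\Lambda$ with $\rho_d=\eta_{m_0}P_d$ for all $d$. It is nonnegative if the coefficients of the $P_d$ are.

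*Proof.* Regard $\eta_{m_0}P_d$ as a measure on $\mathbb Z$. It gives mass $1/m_0$ to each residue class $r$ modulo $m_0$. Restrict it to that class and multiply by $m_0$. Take the product over $d$, as a measure on vectors $(\hat u_d)_d$. This product is supported on $r\delta+m_0\Lambda'\subseteq\Lambda$. Now average over $r$. ∎

**Lemma 5.** There is a solution $\rho^+$ that is a probability measure with moment $(1-h)/2$.

*Proof.* Let $E>0$ be a common multiple of the nonzero $\hat h_d$. Put
$$P_d=\frac{\hat h_d\,(X^E-1)}{E\,(X^{\hat h_d}-1)}\quad\text{if }\hat h_d\ne0,\qquad P_d=1\quad\text{otherwise}.$$
These have nonnegative coefficients and $P_d(1)=1$. Lemma 4 gives a probability measure $\rho$. It has $\Delta\rho=0$, because $\sum_d\varphi(d)\hat h_d=m_0h(0)=0$.

The reflection $u\mapsto1-h-u$ changes $\Delta\rho(X)$ to $-\Delta\rho(X^{-1})$. Average $\rho$ with its reflection. The resulting moment is $(1-h)/2$, which equals $h^-$ on $\operatorname{supp}h$. ∎

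From now on, $L=512$.

**Lemma 6.** We can choose $m_0$ coprime to $2Q$, and $h$ as above, so that there is an integer-valued solution $\rho^0$ of mass $1$ with $\rho^0\equiv[u_0]\pmod L$ for some $u_0\in\Lambda$.

*Proof.* Every reduced residue class contains quadruples of arbitrarily large primes, by the prime number theorem for progressions and the pigeonhole argument of Section 4. In Steps 1 and 2, $h$ is the function of a single quadruple.

*Step 1. There is a solution of mass $1$ over $\mathbb Z[1/(m_0(p_1-1))]$.*

Put $P_d=\eta_{p_1}X^{(\widehat{h^-})_d}$ for every $d$, and then subtract from $P_{p_1}$ the term
$$\frac{\eta_{p_1}\,\Delta[h^-]}{(p_1-1)(X^{-p_1}-1)}.$$
By (4), this term is a Laurent polynomial divisible by $(X-1)^2$. So Lemma 4 gives a measure $\rho$ of mass $1$ and moment $h^-$. By (3), $\Delta\rho=0$.

*Step 2. Suppose all $p_i\equiv1+L\pmod{L^2}$. Let $A$ be the ring of rationals with odd denominator. Then there is an $A$-valued solution of mass $1$ congruent to a point mass modulo $L$.*

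Modulo $L^2$, we have $\varphi(d)\equiv L$ for prime $d\mid m_0$, and $\varphi(d)\equiv0$ for composite $d\mid m_0$.

The four values $\hat g_{p_i}$ of an element $g\in\Lambda$ can be any integers. Indeed, let $H_i$ be the subgroup of order $p_i$ and take $g=a_0\delta+\sum a_i1_{H_i}$. Then $\hat g_{p_i}=C-p_ia_i$, where $C=a_0+\sum p_ja_j$ is arbitrary, and the Chinese remainder theorem applies.

Choose $g$ with these four values equal to $(0,1,1,0)$. Put $s=p_3-p_1$, so that $L^2\mid s$. Put $u=h^-+sg$ and $c=p_3+p_4-2$. At $d=p_1,p_2,p_3,p_4$, the transforms of $u$ and $u+h$ are respectively
$$(c,\ c+s,\ c-p_1,\ c-p_4)\qquad\text{and}\qquad(c-p_1,\ c-p_4,\ c+s,\ c).$$
These lists are permutations of each other, so $L^2\mid\Delta[u]$. The measure
$$\rho'=[u]-s\bigl([h^-+g]-[h^-]\bigr)$$
has mass $1$ and moment $h^-$. By (4), $L^2(X-1)^3$ divides $\Delta\rho'$.

Let $J$ consist of all $\Delta\sigma/(L(X-1)^3)$, where $\sigma$ is an $A$-valued measure on $\Lambda$ with mass and moment zero. By (4), $J\subseteq A[X^{\pm1}]$. Translating $\sigma$ by $\pm\delta$ multiplies $\Delta\sigma$ by $X^{\pm1}$, so $J$ is an ideal. We claim that $J=(1)$.

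Write $\langle k\rangle=(X^k-1)/(X-1)$. For $v\in\Lambda$, the measure $[v+\delta]-[v]-[\delta]+[0]$ shows that
$$\sum_{d>1}\frac{\varphi(d)}L\,\langle\hat h_d\rangle\,\langle\hat v_d\rangle\in J.\tag{5}$$
By Euclid's algorithm, $\langle p_1\rangle$ and $\langle p_2\rangle$ generate the unit ideal. Taking $v=c_{p_i}$ in (5) gives $\langle p_i\rangle\langle m_0\rangle\in J$, and hence $\langle m_0\rangle\in J$. So $A[X^{\pm1}]/J$ is a finitely generated $A$-module.

Next take $v$ with $\hat v_{p_i}=1$ and $\hat v_{p_j}=0$ for $j\ne i$. Then (5) gives $\langle p_i\rangle\in J+(2)$. Thus $J+(2)=(1)$, and Nakayama's lemma proves the claim.

Choose $\sigma$ as above with $\Delta\sigma=-\Delta\rho'/L$. Then $\rho'+L\sigma$ is the required solution.

*Step 3. Removing the denominators.*

Take a quadruple as in Step 2, with primes exceeding $Q$, product $m'$ and function $h'$. Take a second quadruple, with product $m''$ and function $h''$, whose primes exceed $m'$ and are congruent to $2$ modulo the odd part of $m'(p_1-1)$. The denominators of their two Step 1 solutions have no odd prime factor in common.

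Set $m_0=m'm''$ and $h=h'\otimes h''$. Consider the map
$$\Psi(u)=u\otimes h''+1\otimes(h'')^-.$$
On $\operatorname{supp}h$ we have $\Psi(u)-h^-=(u-(h')^-)\otimes h''$. Also, with $\Delta$ taken for $h$ on the left and for $h'$ on the right,
$$\Delta(\Psi_*\rho)(X)=\sum_{d\mid m''}\varphi(d)\,(\Delta\rho)\bigl(X^{\hat h''_d}\bigr).$$
So $\Psi$ carries solutions for $h'$ to solutions for $h$. The same holds with the two factors exchanged.

We thus have three solutions of mass $1$ for $h$. One comes from Step 2 and has an odd denominator $D_0$. The other two come from Step 1 and have denominators $D_1,D_2$, with $\gcd(D_0,LD_1,LD_2)=1$.

Choose integers $a_0+a_1+a_2=1$ with $D_0\mid a_0$, $LD_1\mid a_1$ and $LD_2\mid a_2$. Then $a_0\equiv1\pmod L$, and the corresponding linear combination is the required $\rho^0$. ∎

Fix $m_0,h,u_0,\rho^0$ from Lemma 6, and $\rho^+$ from Lemma 5.

## 7. Three independent sources

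To turn an average into a single spectrum, we will realise it on the frequencies of three further cyclic groups. Control of denominators requires three functions, each independent of one of these groups. This dependence pattern is known as the classical triangle network (see, for example, [8]). We prove the arithmetic realisation result that we need.

Put $\Lambda_1=\Lambda$, $\Lambda_2=\Lambda_3=\Lambda'$ and $Y=X_1X_2X_3$. For a measure $\omega$ on $\Lambda_1\times\Lambda_2\times\Lambda_3$, define
$$\omega_d=\sum_{u_1,u_2,u_3}\omega(u_1,u_2,u_3)\prod_iX_i^{(\hat u_i)_d},\qquad\Delta\omega=\sum_{d\mid m_0}\varphi(d)(Y^{\hat h_d}-1)\,\omega_d .$$
Call $\omega$ a *triple solution* if $\Delta\omega=0$ and its three marginals are anchored. If $\rho$ is a solution, its image $\operatorname{diag}\rho$ under $u\mapsto(u,u,u)$ is a triple solution.

A *noise* on $\Lambda_i$ is a probability measure $\nu$ with moment zero for which $\nu_d(X)$ does not depend on $d$. Convolving coordinate $i$ of $\omega$ with a noise multiplies $\Delta\omega$ by $\nu_d(X_i)$. It preserves the mass and moment of each marginal, and so it preserves triple solutions.

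For odd $s$, put
$$K_i(s)=\{u\in\Lambda_i:|\hat u_d|<m_0s/2\text{ for all }d\}.$$
Its size is a constant times $s^{\tau(m_0)}$. The uniform measure on it is a noise. Indeed, the set is symmetric, and adding $1$ to every $\hat u_d$ modulo $m_0s$ permutes it, so each $\hat u_d$ is uniform on the same range.

Below, $\{i,j,k\}=\{1,2,3\}$. Let $\pi_1,\pi_2,\pi_3$ be pairwise coprime, each a product of two distinct odd primes. Put
$$R=\mathbb Z[1/(\pi_1\pi_2\pi_3)],\qquad R_i=\mathbb Z[1/(\pi_j\pi_k)].$$
We use two density facts.

- The positive units of $\mathbb Z[1/\pi_i]$ are dense in $(0,\infty)$.
- In a finite-dimensional real vector space defined by rational linear equations, the vectors with coordinates in $L\mathbb Z[1/\pi_i]$ are dense. To see this, use a basis of integer vectors.

**Lemma 7.** There are a finite set $S$ and a number $\theta>0$, both independent of the $\pi_i$, with the following property. For every choice of the $\pi_i$, some probability measure $\omega$ with support $S$ is a triple solution and satisfies:

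1. $\omega\ge\theta$ on $S$, and $\omega-[(u_0,u_0,u_0)]$ has values in $LR$;
2. the $i$th marginal has values in $R_i$;
3. the moment of each marginal has values in $[0,1]$.

*Proof.* The solution $\xi=\rho^+-\rho^0$ has mass zero, so $\xi_d=(X-1)\sigma_d$ for Laurent polynomials $\sigma_d$. They satisfy $\sum_d\varphi(d)(X^{\hat h_d}-1)\sigma_d=0$.

Regard
$$w_d=(X_3-1)\bigl(\sigma_d(Y)-\sigma_d(X_3)\bigr)$$
as a measure on $\mathbb Z^3$. Its three marginals vanish. Push it forward under
$$(x_1,x_2,x_3)\mapsto(x_1\delta,\ x_2c_d/m_0,\ x_3c_d/m_0).$$
The image has polynomial $w_d$ at $d$, and polynomial $w_d(X_1,1,1)=0$ at every other divisor.

Let $v$ be the sum of these images and $[0]\otimes[0]\otimes\xi$. Then $v$ has marginals $0,0,\xi$, and $v_d=(X_3-1)\sigma_d(Y)$. So $v$ is a triple solution.

Let $\omega^+$ be $\operatorname{diag}\rho^+$ convolved in each coordinate with the uniform measure on $K_i(s)$. Fix $s$ so large that $S=\operatorname{supp}\omega^+$ contains the supports of $v$ and $\operatorname{diag}\rho^0$. Let $\omega'$ be the result of convolving only the first coordinate. Then
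$$\omega^+-\operatorname{diag}\rho^0=\bigl(\omega^+-\omega'+v\bigr)+\bigl(\omega'-\operatorname{diag}\rho^++\operatorname{diag}\xi-v\bigr).$$

Let $V_i$ be the space of triple solutions supported in $S$ with zero $i$th marginal. The first bracket lies in $V_1$ and the second in $V_3$. Approximate them by $v^{(1)}\in V_1$ and $v^{(3)}\in V_3$, with values in $L\mathbb Z[1/\pi_1]$ and $L\mathbb Z[1/\pi_3]$ respectively. Put
$$\omega=\operatorname{diag}\rho^0+v^{(1)}+v^{(3)}.$$
This has mass $1$ and satisfies the arithmetic conditions. For close enough approximations, $\omega\ge\omega^+/2$. Each marginal moment equals $h^-$ on $\operatorname{supp}h$, and is close to $1/2$ elsewhere. ∎

A *$\pi$-source* is a finitely valued random variable whose probabilities lie in $\mathbb Z[1/\pi]$, all but one of them in $2\mathbb Z[1/\pi]$. A tuple of independent $\pi$-sources is again a $\pi$-source.

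For odd $N$, let $W_N$ have one outcome of probability $1/N$ and $(N-1)/2$ outcomes of probability $2/N$. Every $\pi$-source can be realised as a function of $W_N$, for $N$ a large power of $\pi$.

**Proposition 8.** There is a constant $B$, independent of the $\pi_i$, with the following property. There are independent $\pi_i$-sources $Z_i$ and random elements $U_i=U_i(Z_j,Z_k)\in\Lambda_i$ such that:

- the law of $(U_1,U_2,U_3)$ is a triple solution;
- $\|U_i\|_\infty\le B$, and $\mathbb E\,U_i$ has values in $[0,1]$.

*Proof.* Take $\omega$ from Lemma 7. We realise $\omega$ convolved with suitable noises. All implied constants are independent of the $\pi_i$.

*Step 1. A polynomial identity.*

Let $S_i$ be the $i$th projection of $S$, and introduce variables $g_{i,a}$ for $a\in S_i$. Put $\kappa_a=L$ if $a=u_0$, and $\kappa_a=1$ otherwise. Let
$$\Phi=\sum_{(a_1,a_2,a_3)\in S}\omega(a_1,a_2,a_3)\prod_i(1+\kappa_{a_i}g_{i,a_i}).$$
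Its constant term is $1$. Its other nonzero coefficients lie in $LR\cap[\theta,L^3]$, and the coefficient of $g_{i,a}$ lies in $LR_i$. Every divisor of a monomial occurring in $\Phi$ also occurs.

For small $\varepsilon>0$, choose $q_i\in[\varepsilon,2\varepsilon]$ equal to twice a unit of $\mathbb Z[1/\pi_i]$. A *gadget* is a triple $(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_i=\lambda_ig_{i,a_i}$ and $0\le\lambda_i\in4R_i$. Its *value* is
$$\sum_iq_jq_k\gamma_i+q_1q_2q_3\,(\gamma_1\gamma_2+\gamma_1\gamma_3+\gamma_2\gamma_3+\gamma_1\gamma_2\gamma_3).\tag{6}$$
We claim that $\Phi-1$ is a sum of gadget values, one for each of its monomials.

Every positive $w\in16R$ factors as $\lambda_i\lambda_j$, with $\lambda_i\in4R_i$, $\lambda_j\in4R_j$ and both factors in $(0,2w^{1/2}]$. To do this, put the $\pi_i$-part of the denominator in $\lambda_j$ and the rest in $\lambda_i$, then rebalance by a unit of $\mathbb Z[1/\pi_k]$. Rebalancing twice shows likewise that every positive $w\in64R$ factors as $\lambda_1\lambda_2\lambda_3$ with $\lambda_i\in4R_i\cap(0,2w^{1/3}]$.

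Now match the monomials in decreasing order of degree.

- For each cubic coefficient $c$, take $\lambda_1\lambda_2\lambda_3=c/(q_1q_2q_3)\in64R$, with $\lambda_i=O(\varepsilon^{-1})$. This also produces quadratic coefficients in $128R$ and linear coefficients in $16R_i$, all of size $O(\varepsilon)$.
- Each remaining quadratic coefficient $c$ is positive and lies in $128R$. Take $\lambda_k=0$ and $\lambda_i\lambda_j=c/(q_1q_2q_3)$, with both factors $O(\varepsilon^{-3/2})$. The extra linear coefficients lie in $16R_i$ and $16R_j$, and have size $O(\varepsilon^{1/2})$.
- Each remaining linear coefficient $c$ is positive and lies in $16R_i$. Take $\lambda_i=c/(q_jq_k)\in4R_i$ and $\lambda_j=\lambda_k=0$.

Fix $\varepsilon$, independently of the $\pi_i$, so that these positivity statements hold and the number of gadgets is less than $1/(2\varepsilon)$. All the $\lambda_i$ are then at most a constant $\lambda^*>1$.

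*Step 2. Substituting measures.*

Fix an even $C>0$ with $K_i(s-C)-a\subseteq K_i(s)$ for all $a\in S_i$ and all odd $s>C$. Let $\nu_i$ and $b_i$ be uniform on $K_i(s)$ and $K_i(s-C)$ respectively. For a large $s$, independent of the $\pi_i$, we have $u_0\in K_i(s-C)$ and
$$\nu_i*[a]>(1-1/\lambda^*)\,b_i\quad\text{on }K_i(s-C),\qquad\text{for all }a\in S_i.\tag{7}$$

Perturb both probability measures within their supports so that $\nu_i\equiv[0]$ and $b_i\equiv[u_0]$ modulo $LR_i$. By the second density fact, we can keep (7) and keep $\nu_i$ a noise.

Substitute
$$g_{i,a}=(\nu_i*[a]-b_i)/\kappa_a,$$
which is an $R_i$-valued measure of mass zero. Read each monomial as a tensor product, with $b_i$ in any missing coordinate. Then $\Phi$ becomes $(\nu_1\otimes\nu_2\otimes\nu_3)*\omega$. This is a triple solution with the required moments, and its support is bounded independently of the $\pi_i$.

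For every gadget, (7) shows that $b_i+\gamma_i$ is a probability measure. It is congruent to $[u_0]$ modulo $4R_i$.

*Step 3. Sampling.*

Let source $i$ name each gadget with probability $q_i$, and otherwise be blank. This is a $\pi_i$-source. If sources $j$ and $k$ name the same gadget, draw $U_i$ from that gadget's measure $b_i+\gamma_i$. Otherwise draw $U_i$ from $b_i$. The three draws are independent given the sources.

A given gadget is used for $U_i$ with probability $q_jq_k$. Two or more of the $U_i$ use gadgets exactly when all three sources name the same gadget, which has probability $q_1q_2q_3$ for each gadget. Expanding the tensor product shows that the joint law is $b_1\otimes b_2\otimes b_3$ plus the sum of the values (6). This is $\Phi$.

It remains to make the draws functions of the sources. Let $\alpha\equiv[u_0]\pmod{4R_i}$ be one of the laws used for $U_i$. Then $\alpha(u_0)>0$.

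Take independent $W_{N_j}$ and $W_{N_k}$, with $N_j,N_k$ large powers of $\pi_j,\pi_k$. Each $\alpha(a)$ with $a\ne u_0$ is an integer multiple of $4/(N_jN_k)$. The joint outcomes of exactly that probability have total mass $(1-1/N_j)(1-1/N_k)\ge1-\alpha(u_0)$. Assign the required number of them to each $a\neq u_0$, and all other outcomes to $u_0$. This realises $\alpha$.

For each law used, append independent copies of these variables to sources $j$ and $k$. The enlarged sources are the required $Z_i$. ∎

## 8. Proof of Theorem C

Take $B$ from Proposition 8, and choose the $\pi_i$ with all prime factors greater than
$$z=\max(Q,\ m_0,\ 9B^2+1).$$
By Lemma 2 there are pairwise coprime $m_1,m_2,m_3$, with all prime factors greater than $z$, such that $Z_i$ is realised as an invariant function of a uniform element $t_i\in\mathbb Z_{m_i}$.

Put $m=m_1m_2m_3$. Then $U_i$ is an invariant function of $t\in\mathbb Z_m$ that does not depend on $t_i$. On $\mathbb Z_{m_0}\times\mathbb Z_m$, define the invariant functions
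$$F_i(y,x)=\frac1m\sum_{t\in\mathbb Z_m}U_i(t)(y)\,e^{-2\pi \mathrm{i}tx/m}.$$

**Denominators.** Summing over $t_i$ gives a factor $m_i\delta(x_i)$. The functions $U_1$, $m_0U_2$ and $m_0U_3$ are integer-valued. Hence $D_iF_i$ is integer-valued, where
$$D_1=m_2m_3,\qquad D_2=m_0m_1m_3,\qquad D_3=m_0m_1m_2 .$$
Since $\gcd(D_1,D_2,D_3)=1$, a sufficiently large prime $N>Qm_0m$ can be written as $\sum_i a_iD_i$ with nonnegative integers $a_i$. Put
$$e_i=a_iD_i/N,\qquad F=\sum_ie_iF_i.$$
Then $\sum_i e_i=1$, and $F$ has values in $\frac1N\mathbb Z$. Define
$$f=F+\frac{N-1}{2N}\,\bigl(1\otimes(1-\delta)\bigr),\qquad f'=f+h\otimes\delta .$$
These are distinct invariant functions with values in $\frac1N\mathbb Z$, and their difference is integer-valued.

**Range.** At $x=0$ we have $f(\cdot,0)=\sum_ie_i\,\mathbb E\,U_i$. This has values in $[0,1]$ and equals $h^-$ on $\operatorname{supp}h$. So $f'(\cdot,0)$ also has values in $[0,1]$.

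For each $y$, Parseval's identity gives $\sum_xF(y,x)^2\le B^2$. The orbit of any $x\ne0$ under the units has at least $9B^2$ elements, and $F(y,\cdot)$ is constant on it. Therefore $|F(y,x)|\le1/3$, and $f(y,x)=f'(y,x)\in[0,1]$.

**Spectrum.** Consider a frequency $(s,t)$, where $s\in\mathbb Z_{m_0}$ has order $d$. There $\hat f'=\hat f+\hat h_d$, so the transforms agree when $d=1$. When $d>1$,
$$\hat f(s,t)=\sum_ie_i\,\bigl(\widehat{U_i(t)}\bigr)_d .$$
Let $\Omega$ be the law of $(U_1,U_2,U_3)$. Since $\sum_i e_i=1$, for every real $X>0$ we get
$$\sum_{s,t}\Bigl(X^{\hat f'(s,t)}-X^{\hat f(s,t)}\Bigr)=m\,(\Delta\Omega)(X^{e_1},X^{e_2},X^{e_3})=0 .$$
Distinct real powers of $X$ are linearly independent, so $f$ and $f'$ have the same spectrum. Since $m_0mN$ is coprime to $Q$, Lemma 3 completes the proof. ∎

We do not claim that $n_0$ is the least order at which So's conjecture fails. Determining that order remains open.
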